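\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Khinchin's inequality with best constants for every number of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constants in Khinchin's inequality for sums of $n$ random signs, for every $n$ and all exponents $1.847..<p<3$, the range in which they were unknown. The extremal sums have $2$, $n-1$ or $n$ equal nonzero coefficients. Besides a finite-dimensional version of Haagerup's phase transition, a second transition occurs in $(2,3)$, for odd $n$ only. The main tool is a sharp bound for the $p$-th moment of a Rademacher sum in terms of its second and fourth moments.
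\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 26D15.

\noindent {\em Key words.} Khinchin inequality, Rademacher sums, sharp moment comparison, phase transition, Pick functions.
\end{footnotesize}

\section{Introduction}

Most sharp Khinchin-type inequalities share one feature: over sums of arbitrary length, the worst case is either a sum of two equal terms or the Gaussian limit. Haagerup \cite{Haa} discovered this for random signs, and it has since been found for Steinhaus variables \cite{Ko} and for vectors uniform on $S^2$ and $S^3$ \cite{CKT,CST}. Where the Gaussian wins, no finite sum attains the constant, and the extremal problem for a given number of summands remains. We solve that problem in the classical case of random signs.

Let $\e_1,\e_2,\dots$ be independent random signs. For a unit vector $a\in\R^n$ and $p>0$, we write $S=\sum_{i=1}^na_i\e_i$ and
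\[
A_n(p)=\min_{|a|=1}\|S\|_p,\qquad B_n(p)=\max_{|a|=1}\|S\|_p .
\]
Trivially, $A_n(p)=1$ for $p\geq2$ and $B_n(p)=1$ for $p\leq2$. Equal coefficients provide the natural candidates in the other cases. With $S_j=\e_1+\dots+\e_j$, we set
\[
M_j=M_j(p)=\E\big|S_j/\sqrt j\big|^p .
\]

\subsection{Known results}
Szarek \cite{Sz} proved that $A_n(1)=1/\sqrt2$ for $n\geq2$. Haagerup \cite{Haa} extended this to $A_n(p)^p=M_2$ for $0<p\leq p_0=1.847..$. He also showed that for $p>p_0$ the nontrivial constants tend to the Gaussian ones as $n\to\infty$; see \cite{NP,Mo} for other proofs. For $p\geq3$, the $p$-th moment is Schur-concave in $(a_i^2)$ by work of Eaton \cite{Eat} and Komorowski \cite{Kom}, so $B_n(p)^p=M_n$. Schur monotonicity fails for $p<3$, which leaves the range $p_0<p<3$. The question about $A_n(p)$ is recorded as open in the recent paper of Brazitikos and Eskenazis \cite{BE}.

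\subsection{Our contribution}
The first result covers the whole of this range (see Table \ref{tab}).

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $k=2\lfloor n/2\rfloor$. Then
\begin{align*}
B_n(p)^p&=\max\{M_k,M_n\},&&2<p<3,\\
A_n(p)^p&=\min\{M_2,M_k\},&&0<p<2.
\end{align*}
\end{theorem}

\begin{table}[!ht]
\caption{The number of equal nonzero coefficients in an extremal sum.}\label{tab}
\begin{tabular}{l|c|c|l}
Range & $n$ even & $n$ odd & Source\\\hline
$0<p\leq p_0$ & $2$ & $2$ & \cite{Haa,Sz}\\
$p_0<p<2$ & $2$ or $n$ & $2$ or $n-1$ & Thm.~\ref{thm:main}\\
$2<p<3$ & $n$ & $n-1$ or $n$ & Thm.~\ref{thm:main}\\
$p\geq3$ & $n$ & $n$ & \cite{Eat,Kom}
\end{tabular}
\end{table}

Both alternatives occur in each ambiguous entry. For instance, $M_6<M_2$ for $p$ slightly below $2$. For $n=3$ and $n=5$, the two candidates for $B_n(p)$ change places at $p=2.73..$ and $p=2.74..$, respectively.

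The second result is free of the dimension. For a standard Gaussian variable $g$, $0<p<4$, $p\ne2$ and $s>0$, Haagerup's function is
\begin{equation}\label{eq:F}
F_p(s)=\E|g|^p-\kappa_p\int_0^\infty\Big(\big|\cos(t/\sqrt s)\big|^s-e^{-t^2/2}\Big)\frac{\dd t}{t^{p+1}},
\end{equation}
where $\kappa_p=\frac2\pi\Gamma(p+1)\sin\frac{\pi p}2$. For even integers $s$ we have $F_p(s)=M_s$. We measure the effective number of summands of $S$ by
\[
s(a)=\Big(\sum a_i^4\Big)^{-1}\in[1,n],\qquad\text{so that}\qquad \E S^4=3-2/s(a).
\]

\begin{theorem}\label{thm:four}
Let $a$ be a unit vector with $s=s(a)\geq2$. If $0<p<2$, then
\[
\E|S|^p\geq F_p(s).
\]
The reverse inequality holds if $2<p\leq\frac52$, and also if $\frac52<p<3$ and $s\geq2.55$.
\end{theorem}

Equality holds for any even number of equal coefficients. The restriction $s\geq2.55$ comes from our estimates and plays no role in Theorem \ref{thm:main}. For bounds on higher moments in terms of $\sum a_i^4$ see Gao and Qian \cite{GQ}, and for bounds on $\E|S|$ in terms of $\max|a_i|$ see Yu \cite{Yu}.

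\subsection{Relation to Haagerup's bound}
For $p<2$, Haagerup's argument gives $\E|S|^p\geq\sum a_i^2F_p(a_i^{-2})$. This is exact for an even number of equal coefficients, but the right hand side treats each coefficient separately and can be smaller than the true minimum. Theorem \ref{thm:four} moves the average inside $F_p$, which suffices for even $n$. For odd $n$, it leaves the vectors with $s(a)>n-1$. There the sign of the characteristic function matters, and we argue without the Fourier transform.

\section{Proofs of the main results}

\subsection{Some background}
If $X,Y$ are symmetric, with equal variances and finite fourth moments, then for $0<p<4$, $p\neq2$,
\begin{equation}\label{eq:Fourier}
\E|X|^p-\E|Y|^p=-\kappa_p\int_0^\infty\big(\E\cos tX-\E\cos tY\big)\frac{\dd t}{t^{p+1}}
\end{equation}
(see \cite{Haa}). We let $U$ be uniform on $[-1,1]$ and independent of everything else, and use the standard identities
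\begin{equation}\label{eq:ibp}
\E\,\e_1f(x+\e_1)=\E f'(x+U),\qquad \E(1-\e_1\e_2)f(S_j)=\E f(S_{j-2}).
\end{equation}
Divided differences are denoted by $f[x_0,\dots,x_j]$. To treat minima and maxima together, for $1<p<3$, $p\neq2$, we put
\[
r=p-2,\qquad \rho=3-p,\qquad \phi(x)=\frac{|x|^p}{p(p-1)r},\qquad C_j=\frac{M_j}{p(p-1)r}.
\]
The problem is then to maximise $\E\phi(S)$. The function $\chi=\phi''=|x|^r/r$ is increasing and concave on $(0,\infty)$, with $\chi'(x)=x^{-\rho}$ there.

\subsection{Proof of Theorem \ref{thm:main}}
Besides Theorem \ref{thm:four}, we need two results.

\begin{proposition}\label{prop:shape}
For $1<p<3$, $p\ne2$, the derivative of $s\mapsto F_p(s)/r$ changes sign at most once on $[2,\infty)$, and then from $-$ to $+$.
\end{proposition}

\begin{proposition}\label{prop:odd}
Let $1.84\leq p<3$, $p\neq2$, and let $n=k+1\geq3$ be odd. If $s(a)>k$, then $\E\phi(S)\leq\max\{C_k,C_n\}$. Moreover, $C_k>C_n$ if $p<2$.
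\end{proposition}

By Haagerup's theorem we may assume that $p>p_0$. Let $s=s(a)$.

\emph{Step 1: $s\leq2$.} The function $f(y)=\phi(\sqrt y)$ has $f''>0$ and $f'''<0$. It therefore lies below its quadratic interpolant at the nodes $0,2,2$, whose leading coefficient is positive. Since $\E S^2=1$ and $\E S^4\leq2$, with equality for $S_2/\sqrt2$, we get $\E\phi(S)\leq C_2$.

\emph{Step 2: $2<s\leq k$.} Here $k\geq4$. Whenever Theorem \ref{thm:four} applies, it gives $\E\phi(S)\leq\max\{C_2,C_k\}$, by Proposition \ref{prop:shape}. Note that $M_4=\frac12+2^{p-3}>2^{p/2-1}=M_2$. So for $p>2$, Proposition \ref{prop:shape} also shows that $M_2<M_4\leq M_k$.

It remains to consider $p>\frac52$ and $s<2.55$. We know that $\E|S|^{5/2}\leq M_4(\frac52)$, and
\[
\E S^4<2.216<M_4(\tfrac52)\exp\big(\tfrac32(\log M_4)'(\tfrac52)\big)=2.219...
\]
On $[\frac52,4]$, the convex function $p\mapsto\log\E|S|^p$ thus lies below the tangent at $\frac52$ to the convex function $\log M_4$. Hence $\E|S|^p\leq M_4\leq M_k$.

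\emph{Step 3: $s>k$.} Then $n$ is odd and Proposition \ref{prop:odd} applies.

All these bounds are attained by equal coefficients. \qed

\section{Ancillary results}

\subsection{The shape of Haagerup's function}
\begin{proof}[Proof of Proposition \ref{prop:shape}]
We differentiate \eqref{eq:F} in $s$, substitute $t=\sqrt s\,u$ and use the periodicity of $|\cos u|$. This shows that $F_p'(s)/r$ is a positive multiple of
\begin{equation}\label{eq:der}
\int_0^{\pi/2}\cos^su\,\Big(Q(u)\tan u-\frac2pQ'(u)\log\cos u\Big)\dd u,
\end{equation}
where
\[
Q(u)=u^{-p}-\sum_{j\geq1}\big((j\pi-u)^{-p}-(j\pi+u)^{-p}\big)>0 .
\]
It suffices to show that the bracket in \eqref{eq:der} is nonnegative before some point $u_0$ and negative after it, since then \eqref{eq:der} divided by $\cos^su_0$ increases with $s$.

Put $x=\sin^2u$ and $\Phi(x)=Q(u)\sin^pu/\cos u$. The bracket has the sign of
\begin{equation}\label{eq:conc}
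\frac{x}{-\log(1-x)}-\Big(1-x+\frac xp\Big)+\frac2px(1-x)(\log\Phi)'(x).
\end{equation}
We claim that
\begin{equation}\label{eq:Stieltjes}
(\log\Phi)'(x)=\int_0^\infty\frac{\dd\eta(\tau)}{x+\tau}
\end{equation}
for a bounded continuous nondecreasing function $\eta$. The first term in \eqref{eq:conc} equals $\int_0^1(1-x)^\theta\dd\theta$, and $x(1-x)/(x+\tau)$ is concave in $x$. So, given the claim, \eqref{eq:conc} is concave on $(0,1)$, with limits $0$ at $0$ and $-1/p$ at $1$. This gives the required sign pattern.

To prove the claim, note that $u\mapsto\sin^2u$ maps the half-strip $0<\operatorname{Re}u<\pi/2$, $\operatorname{Im}u>0$ conformally onto the upper half-plane. Thus $\Phi$ is analytic there and continuous up to $\R$, with $\Phi(0)=1$ and $\Phi(x)=O(|x|^{(p-1)/2})=o(|x|)$ at infinity. It is real on $(0,\infty)$, because $Q$ is odd about $\pi/2$. For $\tau>0$,
\[
\Phi(-\sinh^2\tau)=\frac{\sinh^p\tau}{\tau^p\cosh\tau}\Big(1+e^{i\pi(p-1)/2}\,\tau^pV_p(\tau)\Big),\qquad
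V_p(\tau)=\frac2{\Gamma(p)}\int_0^\infty\frac{t^{p-1}\sin\tau t}{e^{\pi t}-1}\dd t .
\]
For $p=3$ we have $Q=\cos u/\sin^3u$, so $\tau^3V_3(\tau)=1-\tau^3\cosh\tau/\sinh^3\tau$. This function is positive and increasing, since $2\tau(\cosh2\tau+2)>3\sinh2\tau$. By the integral formula, $V_p$ is a positive multiple of the Riesz potential of order $3-p$ of the odd function $V_3$. After rescaling, this reads
\[
\tau^pV_p(\tau)=c_p\int_0^\infty\frac{|1-\theta|^{2-p}-(1+\theta)^{2-p}}{(p-2)\theta^3}\,(\tau\theta)^3V_3(\tau\theta)\dd\theta,\qquad c_p>0 .
\]
The kernel is positive, so $\tau^pV_p(\tau)$ is positive and increasing. Therefore $\eta(\tau)=\frac1\pi\arg\Phi(-\tau)$ increases from $0$ and stays below $1$.

The Phragm\'en--Lindel\"of principle now gives $\operatorname{Im}\Phi>0$ in the upper half-plane. In particular, $\Phi$ is increasing and positive on $(0,\infty)$. So $\operatorname{Im}\log\Phi$ is a bounded harmonic function, with boundary values $0$ on $(0,\infty)$ and $\pi\eta(\tau)$ at $-\tau$. Its Poisson representation yields $(\log\Phi)'(x)=\int_0^\infty\eta(\tau)(x+\tau)^{-2}\dd\tau$, which is \eqref{eq:Stieltjes}.
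\end{proof}

\subsection{The integral inequality}
Here $(p,s)$ is as in Theorem \ref{thm:four}. We set
\[
T=\int_{\pi/2}^\infty|\cos u|^s\frac{\dd u}{u^{p+1}},\qquad
I(z)=\int_{\pi/2}^\infty|\cos(\sqrt z\,u)|^{\frac s{z(2-z)}}\frac{\dd u}{u^{p+1}},\qquad0<z<2 .
\]
Watson's bound $\Gamma(x+1)\leq\sqrt{x+1/\pi}\,\Gamma(x+\frac12)$ for $x\geq0$, from \cite{W}, gives $\int_{-\pi/2}^{\pi/2}\cos^sv\dd v\geq\sqrt{2\pi/(s+0.64)}$. Under the weight $\cos^sv$, the mean of $v^2$ is at least that of $\sin^2v$, which is $1/(s+2)$. Expanding $(j\pi+v)^{-p-1}$ in even powers of $v$, we obtain
\begin{equation}\label{eq:T}
\Big(\frac\pi2\Big)^pT\geq\frac{2^{-p}}\pi\sqrt{\frac{2\pi}{s+0.64}}\Big(\zeta(p+1)+\frac{(p+1)(p+2)}{2\pi^2(s+2)}\Big).
\end{equation}

\begin{lemma}\label{lm:small}
For $0<z<1$, we have $I(z)\leq T\exp\big(-\frac p2\cdot\frac{1-z}{2-z}\big)$.
\end{lemma}

\begin{proof}
Let $b=\exp(-\frac p2\frac{1-z}{2-z})$. The range $\sqrt z\,u\geq\pi/2$ contributes at most $z^{p/2}T$ to $I(z)$. Since $e^{(1-z)/(2-z)}\leq2-z$,
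\[
b-z^{p/2}\geq b\big(1-(z(2-z))^{p/2}\big)\geq b\min\{1,p/2\}(1-z)^2 .
\]
Let $E$ be the rest of $I(z)$, and let $\theta=\sqrt z\,\pi/2$. In the variable $\log u$ its integrand is log-concave, so
\[
\Big(\frac\pi2\Big)^pE\leq\frac{(\cos\theta)^{s/(z(2-z))}}{p+\frac s{z(2-z)}\theta\tan\theta}.
\]
With $c=\pi^2/8$, the product formula for the cosine gives
\[
-\log\cos\theta\geq cz+\sum_{j\geq2}\frac{z^j}j,\qquad \theta\tan\theta\geq2z\Big(c-1+\frac1{1-z}\Big).
\]
Comparing Taylor coefficients, we get $\frac{-\log\cos\theta}{z(2-z)}\geq\frac c2+0.058z-\frac12\log(1-z)$. As $s\geq2$, the numerator above is at most $e^{-cs/2-0.116z}(1-z)$. The denominator is at least
\[
\frac{p+cs-(p-0.383s)z}{1-z}\geq\frac{(p+cs)(1-0.15pz)}{1-z}.
\]
For $p\leq3$ we also have $-\log(1-0.15pz)\leq0.116z+\frac p8(z+\frac{z^2}2)\leq0.116z+\log(e^{p/4}b)$. Altogether,
\[
\Big(\frac\pi2\Big)^pE\leq\frac{e^{p/4-cs/2}}{p+cs}\,b\,(1-z)^2 ,
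\]
and it remains to check that
\begin{equation}\label{eq:corner}
e^{p/4-cs/2}\leq\min\{1,p/2\}(p+cs)(\pi/2)^pT .
\end{equation}
We insert \eqref{eq:T}. For $p\leq2$ we keep only the term $\zeta(p+1)$ and use $\frac p2\zeta(p+1)\geq\frac{p+2}4$. Logarithmic differentiation shows that the ratio of the right to the left hand side then increases with $s$, and decreases with $p$ on $(0,2]$ and on $[2,3]$. So three points suffice:
\[
(p,s)=(2,2):\ 0.49<0.54,\qquad(\tfrac52,2):\ 0.55<0.57,\qquad(3,2.55):\ 0.440<0.447.\qedhere
\]
\end{proof}

\subsection{Estimates for the simple random walk}\label{sec:walk}
In this subsection and in Section \ref{sec:odd}, $1.84\leq p<3$, $p\neq2$, $k\geq2$ is even and $n=k+1$. Thus $0<\rho\leq1.16$. We write $\pi_l(j)=\Pp(S_l=j)$ and $P=\pi_k(0)$, and recall that $P\geq\frac3{4\sqrt k}$ for $k\geq4$. Let
\[
\mu=\frac{3(1+\rho)}{2p(p-1)},\qquad \xi=\mu-\frac14=\frac\rho{2-\rho}\Big(\frac14+\frac2{3-\rho}\Big).
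\]
The last expression shows that
\begin{equation}\label{eq:xi}
\frac{11}{24}\rho\leq\xi\leq\frac{1.85}{1.16}\rho,\qquad\frac1{2-\rho}\leq\frac12+0.55\xi .
\end{equation}
Finally, define
\begin{align*}
G&=\tfrac32\big(\E\chi(S_k+U)-\E\chi(S_{k-1})\big),&\Sigma&=\E\chi'(S_{k-2}+1)=\frac{\E|S_{k-1}|^r}{k-1},\\
\Sigma_0&=\frac1k\E|S_k|^r\1_{\{S_k\neq0\}},&\Sigma_1&=\frac1k\Big(\frac kn\Big)^{r/2}\E|S_k+U|^r .
\end{align*}

\begin{lemma}\label{lm:G}
(a) We have $G\geq\Sigma_0-\mu P$ and $\Sigma_0\geq P^{1+\rho}$. If $p<2$, then $G<0$.

(b) For $k\geq4$ and $0\leq\nu\leq\frac12$,
\[
\nu\Sigma_1+\tfrac34(\Sigma_1-\Sigma)_+\leq\nu\Big(\Sigma_0+\frac P{k(2-\rho)}\Big)+0.035\,\xi P .
\]
\end{lemma}

\begin{proof}
(a) For odd $j\geq1$, let $u_j=\pi_{k-1}(j)-\pi_{k-1}(j+2)=\frac{2(j+1)}k\pi_k(j+1)$. Then
\[
\sum u_j=P,\qquad \sum u_j(j+1)=1,\qquad \sum u_j(j+1)^{-\rho}=\Sigma_0,
\]
so $\Sigma_0\geq P^{1+\rho}$ by Jensen's inequality. Note that $S_k+U$ has the law of $S_{k-1}+2U$. With $X(x)=\int_0^x\chi$, summation by parts gives $G=\sum u_jG_j$, where
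\[
G_j=\frac34\big(X(j+2)-2X(j+1)+X(j)\big)-3\sum_{i=1,3,\dots,j}e_i,\qquad e_i=\chi(i)-\E\chi(i+U)\geq0 .
\]
The second difference of $X$ lies between $(j+1)^{-\rho}$ and $j^{-\rho}$. For $i\geq3$, Taylor's formula and the convexity of $x^{-1-\rho}$ give
\[
e_i\leq\frac\rho6\E(i+U)^{-1-\rho}=\frac1{12}\big((i-1)^{-\rho}-(i+1)^{-\rho}\big).
\]
Hence
\begin{equation}\label{eq:Gj}
(j+1)^{-\rho}-\tfrac142^{-\rho}-3e_1\leq G_j\leq\tfrac34j^{-\rho}-3e_1 .
\end{equation}
With $f(x)=2^x$, we have $3e_1=\frac{3\rho}{2-\rho}f[0,1,r]\leq\frac{3\rho}{2-\rho}f[0,1,1]\leq\frac{1.16\rho}{2-\rho}$. Using $2^{-\rho}\leq1-\rho/2$ for $\rho\leq1$, and $2^{-\rho}\leq1$ otherwise, we find that $\frac142^{-\rho}+3e_1\leq\mu$. This proves the lower bound on $G$. If $p<2$, then $e_1\geq-\E\log(1+U)=1-\log2>\frac14$, so $G<0$.

(b) Let $\Sigma_*=\frac1k\E|S_k+U|^r=\frac{k-1}k\Sigma+\frac{2r}{3k}G$.

Suppose that $r>0$. By concavity, $\Sigma_1\leq\Sigma_*\leq\Sigma_0+\frac P{k(2-\rho)}$, so it suffices to show that $G\leq\frac32\Sigma$, which gives $\Sigma_*\leq\Sigma$. For even $j\geq0$, let $u'_j=\pi_{k-2}(j)-\pi_{k-2}(j+2)$. Then $\Sigma=\sum u_j'(j+1)^{-\rho}$, and $u_j=\frac12(u'_{j-1}+u'_{j+1})$ for odd $j$. Thus $\sum u_jj^{-\rho}\leq\frac12(1+3^\rho)\Sigma\leq2\Sigma$, and \eqref{eq:Gj} applies.

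Suppose that $-0.16\leq r<0$. Then $\Sigma_1\leq(1+\frac{0.08}k)\Sigma_*$, and $\E|j+U|^r\leq1.01|j|^r$ for $|j|\geq2$. As $\Sigma_0\leq P/2$, we get $\Sigma_1\leq\Sigma_0+\frac P{k(2-\rho)}+0.025P$. By (a),
\[
\Sigma_1-\Sigma\leq1.02\cdot\frac{2rG}{3k}\leq0.0273\,\mu P .
\]
The two errors add up to at most $(0.0125+0.0205\mu)P$. This is less than $0.035\xi P$, because $\xi\geq1.25$ here.
\end{proof}

\subsection{One exceptional coefficient}
For $0\leq y\leq1$, consider
\[
h(y)=\E\phi(S_k+\sqrt y)-C_n(k+y)^{p/2},\qquad \Lambda=12h(0)=12(C_k-C_n)k^{p/2}.
\]

\begin{lemma}\label{lm:h}
There are numbers $D\geq D_0>0$ such that
\[
\Lambda=D-\frac knG\qquad\text{and}\qquad12h(y)\leq(1-y)^2(\Lambda-yD_0).
\]
If $k\geq4$, then $D_0\geq(0.183+0.8\xi)P$ and $\frac nkD_0\geq(0.229+\xi)P$.
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} and homogeneity,
\begin{equation}\label{eq:lambda}
\lambda:=\E\chi(S_k+U)=\E\e_n\phi'(S_n)=pC_nn^{r/2},
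\end{equation}
and $(p-1)\lambda=\E\e_nS_n\chi(S_n)=n\E\chi(S_n)-k\E\chi(S_{k-1})$. Therefore $h(1)=h'(1)=0$ and
\[
h''(1)=\frac14\Big(\E\chi(S_n)-\lambda-\frac{r\lambda}n\Big)=-\frac{kG}{6n}.
\]
Consequently, $\Lambda=-\frac knG-12h[0,1,1,1]$ and $12h(y)=(1-y)^2(\Lambda+12y\,h[0,1,1,y])$. We put $D=-12h[0,1,1,1]$ and look for a lower bound $D_0$ on $-12h[0,1,1,y]$.

For even $j\geq2$, the power series of $\phi(j+\sqrt y)+\phi(j-\sqrt y)$ has negative coefficients from $y^2$ on, so these terms of $h$ contribute nonnegatively. The atom of $S_k$ at $0$ gives the term $P\phi(\sqrt y)$. Its fourth derivative is positive, so its contribution is least at $y=1$, where it equals $\mu P$. Bounding the third derivative of the last term of $h$ by its value at $0$, we may take
\[
D_0=\mu P-\frac{(1+\rho)M_n}{4(p-1)}k^{p/2-3}.
\]
Here $M_n\leq1.6$, by H\"older's inequality and $M_n(3)\leq\E|g|^3$. For $k=2$ this gives $D_0>0$. For $k\geq4$ it gives $D_0\geq(\mu-\frac{16}{15k}2^{-\rho}\mu)P$. Since $\xi/\mu\leq\min\{1,\frac{11}6\rho\}\leq4(1-2^{-\rho})$, we have $2^{-\rho}\mu\leq\frac14+\frac34\xi$, and both remaining bounds follow.
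\end{proof}

\section{End of the proof of Theorem \ref{thm:four}}

We may assume that $a_1\geq\dots\geq a_n>0$. Let $\lambda_i=\sqrt s\,a_i$, $z_i=\lambda_i^2$ and $\Pi(u)=\prod\cos(\lambda_iu)$, so that
\[
\sum z_i=\sum z_i^2=s .
\]
By \eqref{eq:Fourier}, we have to show that $\int_0^\infty(\Pi(u)-|\cos u|^s)u^{-p-1}\dd u\leq0$.

\subsection{Step 1: $u\geq\pi/2$}
We apply H\"older's inequality with the weights $w_i=z_i(2-z_i)_+/(sW)$, where $W=1+\frac1s\sum z_i(z_i-2)_+$. They add up to $1$. Factors with $z_i\geq2$ are bounded by $1$. For $z_i<1$ we use Lemma \ref{lm:small}, and for $1\leq z_i<2$ the bound $I(z_i)\leq z_i^{p/2}T$. Since $\sum z_i(z_i-1)=0$, the result is
\[
\int_{\pi/2}^\infty|\Pi(u)|\frac{\dd u}{u^{p+1}}\leq\prod_{z_i<2}I(z_i)^{w_i}\leq T\exp\Big(-\frac p{2sW}\sum_{z_i>1}z_i\Theta(z_i)\Big),
\]
where $\Theta(z)=z-1-(2-z)_+\log z\geq0$. We have $\Theta(z)=\min\{\Theta(z),1\}+(z-2)_+$, so the right hand side is at most
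\begin{equation}\label{eq:tail}
Te^{-pY_*/2},\qquad Y_*=\frac1s\sum_{z_i>1}z_i\min\{\Theta(z_i),1\}\leq1 .
\end{equation}

\subsection{Step 2: before the product turns positive again}
Let $\lambda=\max\{\lambda_2,\lambda_1/3\}$. We claim that $\Pi(u)\leq\cos^su$ for $u\leq\min\{\frac\pi2,\frac\pi{2\lambda}\}$. If $\lambda_1u<\pi/2$, this holds because $-\log\cos$ has nonnegative Taylor coefficients and $\sum z_i^j\geq s$ for $j\geq1$, by Jensen's inequality. Otherwise the first factor of $\Pi(u)$ is nonpositive and the others are nonnegative. If $\lambda\leq1$, the proof is finished.

\subsection{Step 3: the remaining interval}
Let $z=\lambda^2>1$. By \eqref{eq:tail}, it suffices to show that
\begin{equation}\label{eq:goal3}
E:=\int_{\pi/(2\lambda)}^{\pi/2}|\Pi(u)|\frac{\dd u}{u^{p+1}}\leq T\big(1-e^{-pY_*/2}\big).
\end{equation}
Let $\psi(x)=x^2/2-x^4/10$. This function increases on $[0,\pi/2]$, and $e^\psi\leq1.87$ everywhere. Moreover $|\cos x|\leq e^{-\psi(x)}$ for all $x\geq0$. This is clear for $x\leq\pi/2$ and for $x\geq\sqrt5$. In between we use $|\cos x|\leq x-\pi/2$, which is less than $e^{-0.625}$ for $x\leq2.1$, while $\psi\leq0.27$ for $x\geq2.1$.

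Suppose first that $\lambda=\lambda_2$, so that $s\geq2z^2$. Since $\sum\psi(\lambda_iu)=s\psi(u)$, on the interval in question
\[
|\Pi(u)|\leq1.87\Big(\lambda u-\frac\pi2\Big)e^{-s\psi_0},\qquad\psi_0=\psi\Big(\frac\pi{2\lambda}\Big)\geq\frac{2.467z-1.218}{2z^2}.
\]
We integrate, using $u^{-p-1}\leq(\pi/2)^{3-p}u^{-4}$ and
\[
\int_{1/\lambda}^1(\lambda\tau-1)\tau^{-4}\dd\tau=\frac{(\lambda-1)^2(\lambda+2)}6\leq\frac{(z-1)^2}8 .
\]
Together with \eqref{eq:T} and $2^p/\zeta(p+1)\leq7.4p/3$ for $0<p\leq3$, this gives
\[
\frac ET\leq\frac p3\cdot3.92\,(z-1)^2\sqrt s\,e^{-s\psi_0}.
\]
For every $0\leq Y\leq Y_*$, we have $1-e^{-pY_*/2}\geq\frac p2Y(1-\frac34Y)$. So we need to find such a $Y$ with
\begin{equation}\label{eq:Y}
3.92\,(z-1)^2s^{3/2}e^{-s\psi_0}\leq\tfrac32sY\big(1-\tfrac34Y\big).
\end{equation}
For $z\geq1.11$, the quantity $s^{3/2}e^{-s\psi_0}$ decreases in $s\geq2z^2$, so it is at most $(2z^2)^{3/2}e^{1.218-2.467z}\leq0.86$. For $z\leq1.11$, we have $\psi_0\geq0.617$, and it is again at most $0.86$.

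If $z\leq2$, then $\Theta(z)\geq\vartheta(z-1)^2$, with $\vartheta=1.2$ for $z\leq1.4$ and $\vartheta=1$ otherwise. We take $Y=2z\vartheta(z-1)^2/s$. The right hand side of \eqref{eq:Y} is then at least $\vartheta(3z-2.25\vartheta(z-1)^2)(z-1)^2\geq3.6(z-1)^2$, whereas the left hand side is at most $3.4(z-1)^2$.

If $z\geq2$, we take $Y=2z/s\leq\frac12$. The right hand side is at least $1.8z$, whereas the left hand side is at most $37.5z^3(z-1)^2e^{-2.467z}\leq1.2z$.

Finally, if $\lambda=\lambda_1/3$, we use $|\cos\lambda_1u|\leq3(\lambda u-\pi/2)$, which triples the left hand side of \eqref{eq:Y}. Now $s\geq81z^2$, so $s\psi_0\geq50z$, and \eqref{eq:Y} holds by a wide margin with $Y=9z/s$. \qed

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:odd}

It remains to prove Proposition \ref{prop:odd}, and we keep the notation of Section \ref{sec:walk}. For $p<2$, Lemmas \ref{lm:G} and \ref{lm:h} give $\Lambda>0$, that is $C_k>C_n$.

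Let $C=\max\{C_k,C_n\}$. By homogeneity, we may drop the normalisation of $a$ and prove that
\[
H:=\E\phi(S)-C\Big(\sum a_i^2\Big)^{p/2}\leq0\qquad\text{whenever}\qquad\Big(\sum a_i^2\Big)^2>k\sum a_i^4 .
\]
We may assume that $a_1\geq\dots\geq a_n>0$. By the Cauchy--Schwarz inequality, the hypothesis passes to any three coefficients, with $2$ in place of $k$. By Heron's formula, any three coefficients thus satisfy the strict triangle inequality.

If $a=(1,\dots,1,\sqrt y)$ with $y\leq1$, then Lemma \ref{lm:h} gives $12H\leq(1-y)^2\Lambda-\Lambda_+\leq0$. So we may assume that $a_1,\dots,a_k$ are not all equal.

\subsection{Three summands}
Let $n=3$ and $|a|=1$, and let $\sigma_2,\sigma_3$ be the elementary symmetric functions of the $a_i^2$. The four values $y_i=(a_1\pm a_2\pm a_3)^2$ are the roots of $((y-1)^2-4\sigma_2)^2-64\sigma_3y$. Put $f(y)=\phi(\sqrt y)$ and $\tilde f(y)=yf'(y)$. When the $a_i$ are distinct, so are the $y_i$, and
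\[
\frac{\partial}{\partial\sigma_3}\E\phi(S)=16\,\tilde f[y_1,y_2,y_3,y_4]<0,
\]
because $\tilde f'''<0$. For fixed $\sigma_2>\frac14$, the minimum of $\sigma_3$ occurs when $a_1=a_2\geq a_3$. This is the case just treated. From now on $k\geq4$, and we write $t=1/(k-1)\in(0,\frac13]$.

\subsection{Step 1: the coefficients}
We scale so that $a_i=1+\delta_i$ for $i\leq k$, with $\sum\delta_i=0$, and set
\[
\beta=a_n,\quad y=\beta^2,\quad v=\sum\delta_i^2>0,\quad w=\sum\delta_i^3,\quad q=\sum\delta_i^4,\quad\nu=\frac{\max\{-w,0\}}v .
\]
Let also $\delta=\min\{\beta,1-\beta\}$ and $\delta'=\min\{\frac12,1-\beta\}$. Since $q\geq v^2/k$, the hypothesis implies
\begin{equation}\label{eq:ball}
4(v+w)<y(2-y)+\frac{y^2+2vy}k .
\end{equation}
Let $\tau=1-a_k$. Then $\tau\leq1-\beta$ and $\tau\leq a_1-a_k<\beta$, so $\tau\leq\delta$. Expanding $\sum(\delta_i+\tau)(\delta_i-\frac v{k\tau})^2\geq0$ gives $w\geq-\tau v+\frac{v^2}{k\tau}$. As $v\geq\frac k{k-1}\tau^2$, we conclude that
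\begin{equation}\label{eq:nu}
\nu\leq(1-t)\delta .
\end{equation}
We also get $4(v+w)\geq4\beta v+\frac{4v^2}{k(1-\beta)}$. If we had $v\geq\beta(2-y)/4$, then $4\beta v\geq y(2-y)$ and, because $(2-y)^2\geq4(1-y)$, also $\frac{4v^2}{1-\beta}-2vy\geq y$. This contradicts \eqref{eq:ball}. Hence
\begin{equation}\label{eq:v}
v<\frac{\beta(2-y)}4\leq0.2722 .
\end{equation}

\subsection{Step 2: expansion around the lattice}
Let $\Delta=\sum_{i\leq k}\delta_i\e_i$ and $\1_j=\1_{\{S_k=j\}}$, so that $\E\phi(S)=\E\phi(S_k+\beta+\Delta)$. Exchangeability, $\sum\delta_i=0$ and \eqref{eq:ibp} give $\E\Delta\1_j=0$ and
\begin{gather*}
\E\Delta^2\1_j=v\,\pi_{k-2}(j),\qquad\E\Delta^3\1_j=-\frac{2wj}{k-2}\pi_{k-2}(j),\\
\E\Delta^4\1_j=(3v^2-6q)\pi_{k-4}(j)+4q\,\pi_{k-2}(j).
\end{gather*}
For $x_1>0$, concavity gives $\chi(x)\leq\chi(x_1)+x_1^{-\rho}(|x|-x_1)$. Integrating twice, for $x_0>0$ and $d\in\R$ we get
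\begin{multline*}
\phi(x_0+d)\leq\phi(x_0)+\phi'(x_0)d+\big(\chi(x_1)+x_1^{-\rho}(x_0-x_1)\big)\frac{d^2}2\\
+x_1^{-\rho}\Big(\frac{d^3}6+\frac{(-d-x_0)_+^3}3\Big).
\end{multline*}
On $\{S_k=j\}$ we use this, or its mirror image, at $x_0=|j+\beta|$. We take $x_1=x_0$ for $j\neq0$, and $x_1=1-\delta'=\max\{\beta,\frac12\}$ for $j=0$.

Let $\Psi(\beta)=\E\chi(S_{k-2}+\beta)$, where for $\beta<\frac12$ the term $\chi(\beta)$ is replaced by the tangent to $\chi$ at $\frac12$. The cubic terms add up to $-\frac w3\cdot\frac{\E S_{k-2}\chi'(S_{k-2}+\beta)}{k-2}$. The second factor is positive, increases with $\beta$, and equals $\Sigma$ at $\beta=1$. Therefore
\begin{equation}\label{eq:Taylor}
\E\phi(S)\leq\E\phi(S_k+\beta)+\frac v2\Psi(\beta)+\frac v3(\nu\Sigma+KP),
\end{equation}
where $vKP$ is the sum over $j$ of the terms $x_1^{-\rho}\E(\mp\Delta-x_0)_+^3\1_j$. We claim that
\begin{equation}\label{eq:K}
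K\leq0.13+0.14t+0.226(1+t)\rho\delta' .
\end{equation}

For $j=0$ and $j=-2$, we use $(d-x_0)_+^3\leq\frac{27}{256}d_+^4/x_0$. The fourth moment formula and $v^2/k\leq q\leq v^2$ give $\E\Delta^4\1_0\leq3(1+t)^2v^2P$ and $\E\Delta^4\1_{-2}\leq3v^2P$. Moreover, $\Delta$ is symmetric on $\{S_k=0\}$. By \eqref{eq:v}, these two terms contribute to $K$ at most
\[
\frac{81}{1024}(2-\beta^2)\Big(\frac{(1+t)^2}2(1-\delta')^{-\rho}+\frac\beta{2-\beta}\Big).
\]
On $[0,1]$, the function $(2-\beta^2)(c+\frac\beta{2-\beta})$ is at most $1.59$ for $c=\frac12$ and at most $2.17$ for $c=\frac89$. Also $(1-\delta')^{-\rho}\leq1+2.14\rho\delta'$. By convexity in $t$, the contribution is at most $0.126+0.14t+0.226(1+t)\rho\delta'$.

The other values of $x_0$, in increasing order, are at least $2,3,4,\dots$. We have $|\cos(u-ix)|^2=\cos^2u+\sinh^2x\leq e^{2x^2-\sin^2u}$. So Fourier inversion gives, for real $\theta$,
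\[
\E e^{\theta\Delta}\1_j\leq\frac{2e^{\theta^2v}}\pi\int_0^{\pi/2}e^{-\frac k2\sin^2u}\dd u\leq e^{\theta^2v}\sqrt{\frac\pi{2k}}\leq1.68Pe^{\theta^2v}.
\]
We use $x_+^3\leq(\frac3{e\theta})^3e^{\theta x}$ with $\theta=2/\sqrt v\geq3.83$. The remaining contribution to $K$ is then at most $1.68(\frac3{2e})^3\sqrt v\,e^4\sum_{l\geq2}e^{-3.83l}<0.004$. This proves \eqref{eq:K}.

\subsection{Step 3: the quadratic term}
Let $\Psi_1(\beta)=\Psi(\beta)-pC_n(k+\beta^2)^{r/2}$. By \eqref{eq:lambda}, $\frac32\Psi_1(1)=-G$. Put $\pi_*=\pi_{k-2}(0)=(1+t)P$. Then
\[
\Psi'(\beta)=\pi_*\min\{\beta^{-\rho},2^\rho\}-\sum_{j\geq2}\pi_{k-2}(j)\big((j-\beta)^{-\rho}-(j+\beta)^{-\rho}\big).
\]
The sum is convex in $\beta\in[0,1]$, vanishes at $0$ and equals $\pi_*-\Sigma$ at $1$. The derivative of $pC_n(k+\beta^2)^{r/2}$ is at most $\beta\Sigma_1$, again by \eqref{eq:lambda}. Hence
\[
\Psi_1'(\beta)\geq\pi_*\big(\min\{\beta^{-\rho},2^\rho\}-\beta\big)+\beta(\Sigma-\Sigma_1).
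\]
Integrating and using $\beta^{-\rho}-\beta\geq(1+\rho)(1-\beta)$, we obtain
\[
\tfrac32\Psi_1(\beta)\leq-G-\tfrac34(1+t)(1+\rho)\delta'^2P-\tfrac34(1-y)(\Sigma-\Sigma_1).
\]
Note that $\nu\leq\delta\leq\frac34(1-y)$. So Lemma \ref{lm:G}(b) shows that $L:=\frac32\Psi_1(\beta)+\nu\Sigma+KP$ satisfies
\begin{equation}\label{eq:L}
L\leq-G+\nu\Big(\Sigma_0+\frac P{k(2-\rho)}\Big)+\Big(K+0.035\xi-\tfrac34(1+t)(1+\rho)\delta'^2\Big)P .
\end{equation}

\subsection{Step 4: conclusion}
We have $\sum a_i^2=k+y+v$. The function $x\mapsto C_nx^{p/2}$ is convex, and
\[
12(C-C_n)(k+y+v)^{p/2}=\Lambda_+\Big(1+\frac{y+v}k\Big)^{p/2}\geq\Lambda_+\Big(1+0.9\frac{y+v}k\Big).
\]
Thus \eqref{eq:Taylor} and Lemma \ref{lm:h} yield
\[
12H\leq4vL-y(1-y)^2D_0-\Lambda_+\Big(y(2-y)+0.9\frac{y+v}k\Big).
\]
By \eqref{eq:v}, $y^2-0.9y+v(2y-0.9)_+\leq0.4y(2-y)$ on $[0,1]$; by convexity it is enough to check the endpoints. Together with \eqref{eq:ball}, this shows that the coefficient of $\Lambda_+$ is at least $4v(1-\nu-0.4/k)$. Also by \eqref{eq:v},
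\[
\frac{y(1-y)^2}{4v}\geq\frac{\beta(1-y)^2}{2-y}\geq\frac9{14}\delta^2 .
\]
So it suffices to prove that $L\leq\Lambda_+(1-\nu-0.4/k)+\frac9{14}\delta^2D_0$.

Put $\tilde D=\frac nkD$, so that $\Lambda=\frac kn(\tilde D-G)$. Write $-G=(1-\nu)(\tilde D-G)-(1-\nu)\tilde D-\nu G$. By \eqref{eq:L}, it is enough to show that
\begin{multline}\label{eq:last}
\nu\Big(\Sigma_0-G+\frac P{k(2-\rho)}\Big)+\frac{1.4-\nu}n(\tilde D-G)_++(K+0.035\xi)P\\
\leq(1-\nu)\tilde D+\tfrac34(1+t)(1+\rho)\delta'^2P+\tfrac9{14}\delta^2D_0 .
\end{multline}
This is hardest for small $\tilde D$, so by Lemma \ref{lm:h} we may replace $\tilde D$ by $(0.229+\xi)P$. By Lemma \ref{lm:G}(a), we then have $\Sigma_0-G\leq(\frac14+\xi)P$ and
\[
(\tilde D-G)_+\leq\big(2\xi+(0.479-P^\rho)_+\big)P\leq(2\xi+0.035\rho n)P .
\]
In the last step we used $0.479-x\leq0.175\log(1/x)$ and $\log(1/P)\leq0.2n$. Next, \eqref{eq:nu} gives
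\[
\nu\Big(0.479+\frac1{2k}\Big)\leq0.48\delta,\qquad\frac{k\nu+1.4}n\leq0.28+0.54\delta,\qquad\frac{0.55\nu}k\leq0.092\delta .
\]
We insert these bounds, \eqref{eq:xi}, \eqref{eq:K} and the bound on $D_0$ into \eqref{eq:last}. The terms involving $\delta$ only get worse when $\delta$ is increased to $\delta'$, so we may assume that $\delta=\delta'\in[0,\frac12]$. Then \eqref{eq:last} follows from $N\geq0$, where
\begin{align*}
N={}&0.099-0.14t-0.48\delta+(0.867+0.75t)\delta^2\\
&+\xi\,(0.405-1.172\delta+0.514\delta^2)+\rho\,\big((1+t)(0.75\delta^2-0.226\delta)-0.049\big).
\end{align*}
This expression is affine in $t\in[0,\frac13]$ and affine in $(\rho,\xi)$. By \eqref{eq:xi}, the point $(\rho,\xi)$ lies in the triangle with vertices $(0,0)$, $(1.16,0.53)$ and $(1.16,1.85)$. Table \ref{tab:N} lists lower bounds on $N$ at the six extreme points. Each of these quadratics has negative discriminant, so $N>0$. This proves Proposition \ref{prop:odd}, and with it Theorem \ref{thm:main}. \qed

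\begin{table}[!ht]
\caption{Lower bounds on $N$.}\label{tab:N}
\begin{tabular}{l|l|l}
$(\rho,\xi)$ & $t=0$ & $t=1/3$\\\hline
$(0,0)$ & $0.099-0.48\delta+0.867\delta^2$ & $0.0523-0.48\delta+1.117\delta^2$\\
$(1.16,0.53)$ & $0.256-1.364\delta+2.009\delta^2$ & $0.210-1.451\delta+2.549\delta^2$\\
$(1.16,1.85)$ & $0.791-2.911\delta+2.687\delta^2$ & $0.744-2.998\delta+3.227\delta^2$
\end{tabular}
\end{table}

\end{document}
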